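\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\A}{\mathsf a}
\newcommand{\B}{\mathsf b}
\newcommand{\C}{\mathsf c}
\newcommand{\D}{\mathsf d}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title[The Wilson process and its entrance laws]{On the Wilson process and the entrance laws of the continuous dual Hahn process}
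\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Chapman--Kolmogorov equations of the continuous dual Hahn process to the four-parameter Wilson measures, and to every starting point allowed by Favard's condition. We then determine all $\sigma$-finite entrance laws of these transition probabilities, on any open time interval. In particular, every entrance law of the continuous dual Hahn process on the real line is a unique mixture of the laws of Corwin--Knizel and Bryc and of one deterministic law. We also characterize mixtures of Wilson processes by their two-sided conditional laws.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Chapman--Kolmogorov equations
\begin{align}
\int \p_{s,t}(x,\dd y)\,\p_{t,u}(y,U)&=\p_{s,u}(x,U),\label{CK1}\\
\int \mu_s(\dd x)\,\p_{s,t}(x,U)&=\mu_t(U),\label{CK2}
\end{align}
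for kernels whose values are orthogonality measures of hypergeometric polynomials. Corwin and Knizel \cite{CK} used the continuous dual Hahn kernels, with a $\sigma$-finite solution of \eqref{CK2}, to describe the stationary measure of the open KPZ equation; see also \cite{BKWW}. Bryc \cite[Theorem 3.5]{Br22} proved \eqref{CK1} for these kernels at all real times, with the orthogonality measures used for $x$ in certain sets $E_s$. The same theorem verifies \eqref{CK2} for a two-parameter family of probability laws on a half-line. A limit then gives a one-parameter family of infinite solutions on the whole line \cite[Theorem 4.1]{Br22}.

Two questions were left open in \cite[Remarks 3.3 and 3.6]{Br22}. The first, prompted by an observation of Matysiak, is about points $x\notin E_s$ at which the orthogonality measure exists but was not identified. The second asks for a construction based on the four-parameter Wilson measures. For the latter, laws with densities were treated in \cite{Br12} and finitely supported laws in \cite{BM}.

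We answer both questions, and we prove a converse. Theorem \ref{T:CK} gives \eqref{CK1} for the Wilson kernels, including the continuous dual Hahn case, at every point $x$ at which the orthogonality measure exists. It also identifies the bridges, which was asked for in \cite[Section 3]{Br12} for laws without densities. Theorem \ref{T:entrance} finds \emph{all} $\sigma$-finite solutions of \eqref{CK2}, with no moment or growth assumption. On the real line, the continuous dual Hahn solutions of \cite{CK,Br22} turn out to be exactly the non-deterministic extremal ones, and the only solution by probability measures is deterministic. We consider positive measures only; for signed kernels related to the shock region of the open KPZ equation, see \cite{HW}.

As in the Askey--Wilson construction \cite{BW} and in \cite{Br22}, we obtain \eqref{CK1} by comparing moments. We locate the supports by a parameter shift, so no list of cases is needed. For the entrance laws we follow the backward martingale approach of Dynkin \cite{Dy}, whose general theory gives an abstract decomposition into extremal laws. The work here is to identify these laws. It rests on the fact that bridges of all our processes are Wilson processes, so the fourth parameter is needed even for the statements about the continuous dual Hahn process.

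Section \ref{S:W} describes the Wilson measures in the range that we need. Section \ref{S:CK} introduces the state spaces and proves \eqref{CK1}. Section \ref{S:E} classifies the entrance laws. Section \ref{S:G} applies the classification to processes with prescribed two-sided conditional laws.

\section{Wilson measures}\label{S:W}
We write $\ZZ_+=\{0,1,\dots\}$, $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$, and $\eps_x$ for the unit mass at $x$. Commas and signs $\pm$ inside a Gamma function or a Pochhammer symbol indicate products. For $x>0$ we put $\sqrt{-x}=\ii\sqrt x$. Let
$$\phi_n(x;\alpha)=(\alpha\pm\sqrt{-x})_n=\prod_{j=0}^{n-1}\big((\alpha+j)^2+x\big).$$
We call $(\alpha,\beta)$ a \emph{pair} if either $-\infty<\alpha\le\beta\le\infty$ or $\beta=\bar\alpha\notin\RR$.

\begin{assumption}\label{A}
Both $(\alpha,\beta)$ and $(\gamma,\delta)$ are pairs, $\alpha+\beta>0$, $\gamma+\delta>0$, and at most one of $\beta,\delta$ is infinite.
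\end{assumption}

Put $S=\alpha+\beta+\gamma+\delta$. Throughout the paper, \emph{if a parameter is infinite, then all factors that contain it, including those with $S$, are deleted.} This is the continuous dual Hahn case.

\subsection{The moment functional}
Define a linear functional $\LL=\LL_{\alpha,\beta,\gamma,\delta}$ on polynomials by
\begin{equation}\label{L}
\LL[\phi_n(\cdot\,;\alpha)]=\frac{(\alpha+\beta,\alpha+\gamma,\alpha+\delta)_n}{(S)_n},\qquad n\ge0.
\end{equation}
It depends continuously on the parameters, also when $\beta$ or $\delta$ tends to $\infty$. Let
$$G(z)=\frac{\Gamma(\alpha\pm z,\beta\pm z,\gamma\pm z,\delta\pm z)}{\Gamma(\pm2z)},\qquad
K=\frac{\Gamma(S)}{\Gamma(\alpha+\beta,\alpha+\gamma,\alpha+\delta,\beta+\gamma,\beta+\delta,\gamma+\delta)}.$$
Suppose that the parameters are finite, and that no sum of two of them, and no doubled parameter, is in $-\ZZ_+$. Wilson's integral (\cite{Wi}, \cite[Section 3.6]{AAR}) says that $\frac{K}{4\pi\ii}\int_{\mathcal C}G(z)\dd z=1$. Here $\mathcal C$ is the imaginary axis, deformed so that for each parameter $e$ the set $e+\ZZ_+$ lies to its right and $-e-\ZZ_+$ to its left. Replacing $\alpha$ by $\alpha+n$, we get
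\begin{equation}\label{contour}
\LL[f]=\frac{K}{4\pi\ii}\int_{\mathcal C}G(z)f(-z^2)\,\dd z.
\end{equation}
Thus $\LL$ is symmetric in its four parameters, and
\begin{equation}\label{shift}
\LL_{\alpha,\beta,\gamma,\delta}[\phi_n(\cdot\,;\alpha)f]=\frac{(\alpha+\beta,\alpha+\gamma,\alpha+\delta)_n}{(S)_n}\,\LL_{\alpha+n,\beta,\gamma,\delta}[f].
\end{equation}
Both properties are identities between rational functions, so they hold whenever $S>0$, and they pass to the limit of an infinite parameter. By symmetry, \eqref{shift} can be applied to any finite parameter.

The monic Wilson polynomials $p_n$ (continuous dual Hahn polynomials, if a parameter is infinite) satisfy a three-term recurrence with real coefficients, and
\begin{equation}\label{norm}
\LL[p_kp_n]=1_{k=n}\,\frac{n!\,(\alpha+\beta,\gamma+\delta)_n}{(S+n-1)_n(S)_{2n}}\,\Pi_n,\qquad
\Pi_n=(\alpha+\gamma,\alpha+\delta,\beta+\gamma,\beta+\delta)_n.
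\end{equation}
This is \cite[Sections 1.1 and 1.3]{KS} for parameters with positive real parts, and it extends by rationality. Favard's theorem, in the form \cite[Theorem A.1]{BW} that permits finite support, says that $\LL$ is integration against a probability measure if and only if $\LL[p_n^2]\ge0$ for all $n$. Under Assumption \ref{A}, this means that
\begin{equation}\label{Fav}
\Pi_n\ge0\quad\text{for all }n\ge1.
\end{equation}
We then call the parameters \emph{admissible}. We call them \emph{degenerate} if, in addition, some $\Pi_n$ vanishes.

\subsection{The orthogonality measures}
We need the following standard facts about moments.

\begin{lemma}\label{L:mom}
Let $\rho$ be a real signed measure on a half-line $[-L,\infty)$ such that $\int e^{\eta\sqrt{|x|}}|\rho|(\dd x)<\infty$ for some $\eta>0$.
\begin{enumerate}[(i)]
\item Polynomials are dense in $L^2(|\rho|)$.
\item If $\int p^2\dd\rho\ge0$ for all real polynomials $p$, then $\rho\ge0$.
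\item If $\rho\ge0$, then no other positive measure on $\RR$ has the same moments.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g\in L^2(|\rho|)$ be orthogonal to polynomials. Symmetrize the image of $g|\rho|$ under $x\mapsto\sqrt{x+L}$. The resulting measure has zero moments, and its Fourier transform is analytic in a strip. Hence $g=0$, which proves (i). Approximating indicators in $L^2(|\rho|)$ gives (ii).

For (iii), fix $z\notin\RR$. By (i) for $(1+x^2)\rho$, there are polynomials $f_n$ with $\int|1-(x-z)f_n|^2\dd\rho\to0$. The same holds for any positive $\rho'$ with the same moments. So $\int(x-z)^{-1}\dd\rho'=\lim\int f_n\dd\rho$, and this determines $\rho'$.
\end{proof}

The residue calculation below goes back to \cite{Wi}. What has to be checked is that it gives a positive measure under \eqref{Fav} alone, even if $\alpha$ and $\gamma$ are both negative.

\begin{proposition}\label{P:nu}
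For admissible parameters, there is exactly one probability measure $\nu=\nu(\cdot\,|\alpha,\beta,\gamma,\delta)$ that represents $\LL$. It satisfies the hypothesis of Lemma \ref{L:mom}.
\begin{enumerate}[(a)]
\item If the parameters are degenerate, so that $\alpha+e$ or $\beta+e$ equals $-N\in-\ZZ_+$ for some $e\in\{\gamma,\delta\}$, then $\nu$ is carried by $\{-(e+k)^2:0\le k\le N\}$.
\item Otherwise,
\begin{equation}\label{nu}
\nu(\dd x)=\frac{K\,G(\ii\sqrt x)}{4\pi\sqrt x}1_{x>0}\,\dd x+\sum_{e\in\{\alpha,\gamma\}\cap\RR}\ \sum_{k\in\ZZ_+:\,e+k<0}M_k(e)\,\eps_{-(e+k)^2}(\dd x),
\end{equation}
where, with $e'$ running over the other three parameters,
\begin{equation}\label{mass}
M_k(e)=K\,\frac{-2(e+k)}{k!\,\Gamma(1-2e-k)}\prod_{e'}\Gamma\big(e'\pm(e+k)\big).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
In case (a), \eqref{shift} gives $\LL[|\phi_{N+1}(\cdot\,;e)|^2]=0$. So any representing measure is carried by the stated finite set, and is unique.

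In case (b), all $\Pi_n$ are positive. Only $\alpha$ and $\gamma$ can have non-positive real part, and then they are real. We claim that
\begin{equation}\label{simple}
\alpha-\gamma\notin\ZZ\quad\text{if }\alpha<0\text{ and }\gamma<0.
\end{equation}
If not, by symmetry we may assume that $\alpha-\gamma=N\in\ZZ_+$. Then
$$\Pi_{N+1}/\Pi_N=2\alpha\,(\gamma+\delta+2N)(\alpha+\beta)(\beta+\delta+N)<0,$$
a contradiction. By \eqref{simple}, the numbers \eqref{mass} are finite. Thus the right side of \eqref{nu} is a real signed measure $\rho$. Its density is $O(e^{-\sqrt x})$ at infinity by Stirling's formula.

We show that $\rho$ represents $\LL$, using only \eqref{simple} and $\Pi_n\ne0$. First let the parameters be finite, with $2\alpha,2\gamma\notin-\ZZ_+$. Move the contour in \eqref{contour} to the imaginary axis. It crosses the poles $\pm(e+k)$ with $e\in\{\alpha,\gamma\}$ and $e+k<0$, which are simple by \eqref{simple}. Since $G$ is even, the two poles $\pm(e+k)$ together contribute $K\,\mathrm{Res}_{z=-e-k}G\cdot f(-(e+k)^2)$. This gives \eqref{mass}, because
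$$\frac{(-1)^k\Gamma(2e+k)}{\Gamma(\pm2(e+k))}=\frac{-2(e+k)}{\Gamma(1-2e-k)}.$$

If $2\alpha$ or $2\gamma$ is in $-\ZZ_+$, increase each such parameter by $\eta$ and let $\eta\downarrow0$. The index set in \eqref{nu} does not change, and the masses converge. At most one of $\alpha,\gamma$ is in $-\ZZ_+$, so the double zero of $1/\Gamma(\pm2z)$ keeps $G$ uniformly bounded on the imaginary axis near $0$. Hence dominated convergence applies to the density.

Finally, let one parameter, say $\delta$, be infinite. For large finite $\delta$, the factors in \eqref{nu} and \eqref{mass} that contain $\delta$ combine, at the point $x$, to
\begin{equation}\label{R}
R_\delta(x)=\frac{\Gamma(S)\,\Gamma(\delta\pm\sqrt{-x})}{\Gamma(\alpha+\delta,\beta+\delta,\gamma+\delta)}.
\end{equation}
As $\delta\to\infty$, we have $R_\delta\to1$ locally uniformly in $x$ and in the other parameters. Also $0<R_\delta(x)\le R_\delta(0)$ for $x>0$. So we may pass to the limit.

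Thus $\rho$ represents $\LL$ in all cases. By \eqref{norm}, $\LL[p^2]\ge0$ for real $p$. Lemma \ref{L:mom} gives positivity and uniqueness.
\end{proof}

\begin{remark}\label{R:cont}
By the method of moments, $\nu$ is weakly continuous on the set of admissible parameters, infinite values included. In particular, all kernels below are measurable. For degenerate parameters $K=0$, so the first term of \eqref{nu} is always the restriction of $\nu$ to $(0,\infty)$. For each $x>0$, this density is continuous in the parameters.
\end{remark}

\section{Transition probabilities on the maximal state spaces}\label{S:CK}
Fix a pair $(\C,\D)$, which we call the \emph{terminal pair}, and let $T=(\C+\D)/2\le\infty$. With a time $s\in[-\infty,T)$ and a point $x\in\RR$ we associate the \emph{initial pair}
\begin{equation}\label{ab}
(\A,\B)=\begin{cases}(-s-\sqrt{-x},\,-s+\sqrt{-x}),&s>-\infty,\\ (x,\infty),&s=-\infty.\end{cases}
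\end{equation}
Up to order, every pair arises in this way, with $s=-(\A+\B)/2$. The state space at time $s$ is the closed set
\begin{equation}\label{F}
F_s=\{x\in\RR:\ (\A+\C,\A+\D,\B+\C,\B+\D)_n\ge0\text{ for all }n\}.
\end{equation}
For finite $s$, the product in \eqref{F} equals $\phi_n(x;\C-s)\phi_n(x;\D-s)$. For $s<t<T$ and $x\in F_s$, define
\begin{equation}\label{p}
\p_{s,t}(x,\dd y)=\nu(\dd y\,|\,\A+t,\B+t,\C-t,\D-t).
\end{equation}
The combination $s=-\infty$, $\D=\infty$ is excluded from \eqref{p} and is treated in Section \ref{S:E}. By \eqref{Fav}, the measure in \eqref{p} exists if and only if $x\in F_s$, so the state spaces cannot be enlarged. For finite $s$, \eqref{L} gives
\begin{equation}\label{mart}
\int\phi_n(y;\C-t)\,\p_{s,t}(x,\dd y)=\frac{(\C+\D-2t)_n}{(\C+\D-2s)_n}\,\phi_n(x;\C-s).
\end{equation}
If $T<\infty$, it follows that $\p_{s,t}(x,\cdot)\to\eps_{-(\C-T)^2}$ as $t\uparrow T$, whatever the starting point.

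\begin{remark}\label{R:F}
Let $\D=\infty$ and $r_s=\min_{j\in\ZZ_+}|\C-s+j|$. Then $F_{-\infty}=[-\C,\infty)$ and
$$F_s=[-r_s^2,\infty)\cup\{-(s-\C-j)^2:j\in\ZZ_+,\ j<s-\C\}.$$
Indeed, for $x\ge-r_s^2$ no factor $(\C-s+j)^2+x$ is negative. For $x<-r_s^2$, condition \eqref{F} says that the first non-positive factor is zero.

For $s>\C$, the set $F_s$ is the union of the set $E_s$ of \cite{Br22} and $[-r_s^2,0)$. If $x=-v^2$ with $0<v<r_s$, then \eqref{nu} identifies the extra component predicted in \cite[Remark 3.3]{Br22}. It is a single atom at $-(v+s-t)^2$, present while $t-s<v$, of mass
$$\frac{\Gamma(2v,\ \C+s-2t+v)}{\Gamma(2(v+s-t),\ \C-s+v)}.$$
This mass tends to $1$ as $t\downarrow s$.
\end{remark}

\begin{proposition}\label{P:supp}
If $s<t<T$ and $x\in F_s$, then $\p_{s,t}(x,F_t)=1$.
\end{proposition}
\begin{proof}
Let $\alpha,\beta,\gamma,\delta$ be the parameters in \eqref{p}, and let $\Phi_n(y)=\phi_n(y;\gamma)\phi_n(y;\delta)$. For a real polynomial $p$, we apply \eqref{shift} to $\gamma$ and, if it is finite, to $\delta$:
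$$\LL[\Phi_np^2]=\frac{(\gamma+\delta)_{2n}}{(S)_{2n}}\,\Pi_n\,\LL_{\alpha,\beta,\gamma+n,\delta+n}[p^2].$$
This is zero if $\Pi_n=0$. If $\Pi_n>0$, the shifted parameters are admissible, since their products \eqref{Fav} are $\Pi_{n+k}/\Pi_n$. So $\LL[\Phi_np^2]\ge0$ in both cases. By Lemma \ref{L:mom}(ii), $\Phi_n\nu$ is a positive measure. Thus, $\nu$-almost everywhere, $\Phi_n\ge0$ for all $n$.
\end{proof}

With $(\A,\B)$ as in \eqref{ab}, and $s<t<u$, we define the bridge law
\begin{equation}\label{q}
\q_{s,t,u}(x,z;\dd y)=\nu\big(\dd y\,\big|\,\A+t,\ \B+t,\ u-t-\sqrt{-z},\ u-t+\sqrt{-z}\big)
\end{equation}
whenever these parameters are admissible. It does not involve $\C,\D$, and it can be read in two ways.
\begin{enumerate}
\item[(F)] It is $\p_{s,t}(x,\dd y)$ for the terminal pair $(u-\sqrt{-z},u+\sqrt{-z})$.
\item[(B)] It is $\p_{-u,-t}(z,\dd y)$ for the terminal pair $(\A,\B)$.
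\end{enumerate}

\begin{theorem}\label{T:CK}
Let $(\C,\D)$ be any pair, and let $-\infty\le s<t<u<T$, with $s>-\infty$ if $\D=\infty$. For every $x\in F_s$, the law \eqref{q} is defined for $\p_{s,u}(x,\cdot)$-almost all $z$, and
\begin{equation}\label{bayes}
\p_{s,t}(x,\dd y)\,\p_{t,u}(y,\dd z)=\p_{s,u}(x,\dd z)\,\q_{s,t,u}(x,z;\dd y)
\end{equation}
as measures on $\RR^2$. In particular, \eqref{CK1} holds.
\end{theorem}
\begin{proof}
By Proposition \ref{P:supp}, the left side of \eqref{bayes} is a probability measure. By \eqref{mart}, it has all moments. Applying \eqref{mart}, and then \eqref{shift} twice, we find that the integral of $\phi_k(y;\A+t)\phi_n(z;\C-u)$ against it is
\begin{equation}\label{mixed}
\frac{(\A+\C)_{k+n}\,(\A+\B+2t,\A+\D)_k\,(\C+\D-2u,\B+\C)_n}{(\A+\B+\C+\D)_{k+n}}.
\end{equation}
By (B), the substitution $(\A,\B,t,y,k)\leftrightarrow(\C,\D,-u,z,n)$ turns the left side of \eqref{bayes} into the right side. It preserves admissibility, so the right side is well defined by Proposition \ref{P:supp}. It also preserves \eqref{mixed}. Hence the two sides have the same mixed moments.

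By Proposition \ref{P:nu}, both sides then have marginals $\p_{s,t}(x,\cdot)$ and $\p_{s,u}(x,\cdot)$. Polynomials are dense in $L^2$ of each marginal. By the Cauchy--Schwarz inequality, the two sides therefore agree on all products $f(y)g(z)$ of bounded Borel functions.
\end{proof}

\begin{definition}
Let $(\A,\B)$ and $(\C,\D)$ be pairs, with at most one infinite entry, such that $\tau=-(\A+\B)/2<T$ and $(\A+\C,\A+\D,\B+\C,\B+\D)_n\ge0$ for all $n$. The \emph{Wilson process} with these parameters is the Markov process on $(\tau,T)$ with marginal laws $\nu(\cdot\,|\A+t,\B+t,\C-t,\D-t)$ and transition probabilities \eqref{p}.
\end{definition}

These marginals are the laws $\p_{\tau,t}(x,\cdot)$ for the point $x$ associated with $(\A,\B)$, so they satisfy \eqref{CK2}. For $\D=\infty$ we recover the processes of \cite[Theorem 3.5]{Br22}.

\section{All $\sigma$-finite entrance laws}\label{S:E}
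We first complete definition \eqref{p} in the case $s=-\infty$, $\D=\infty$. For $\A>-\C$, let $\p_{-\infty,t}(\A,\cdot)$ be the right side of \eqref{nu} with $\alpha=\A+t$, $\gamma=\C-t$ and $\beta=\delta=\infty$. This is the entrance law of \cite[Theorem 4.1]{Br22} divided by $\Gamma(\A+\C)$. Its density on $(0,\infty)$ is
\begin{equation}\label{CKlaw}
\frac{|\Gamma(\A+t+\ii\sqrt y,\ \C-t+\ii\sqrt y)|^2}{4\pi\,\Gamma(\A+\C)\sqrt y\,|\Gamma(2\ii\sqrt y)|^2}.
\end{equation}
For $\A=-\C$, let $\p_{-\infty,t}(-\C,\cdot)=\eps_{-(\C-t)^2}$.

An \emph{entrance law} on an interval $(\tau,\tau')$ is a family of $\sigma$-finite measures $\mu_t$ on $F_t$ that satisfies \eqref{CK2} for $\tau<s<t<\tau'$.

\begin{theorem}\label{T:entrance}
Let $(\C,\D)$ be any pair, and let $-\infty\le\tau<\tau'\le T$. A family of $\sigma$-finite measures $(\mu_t)$ is an entrance law on $(\tau,\tau')$ if and only if there is a measure $m$ on $F_\tau$ such that
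\begin{equation}\label{rep}
\mu_t=\int_{F_\tau}m(\dd\xi)\,\p_{\tau,t}(\xi,\cdot),\qquad\tau<t<\tau'.
\end{equation}
The measure $m$ is unique and $\sigma$-finite.
\end{theorem}

For finite $\tau$, this says that no mass can enter from spatial infinity. For the continuous dual Hahn process on the real line, it takes the following form.

\begin{corollary}\label{C:line}
Let $\D=\infty$ and $(\tau,\tau')=\RR$.
\begin{enumerate}[(i)]
\item Formula \eqref{rep} is a bijection between entrance laws and measures $m$ on $[-\C,\infty)$ such that $\int\Gamma(\A+\C+n)\,m(\dd\A)<\infty$ for all $n\ge1$. Every entrance law is locally finite.
\item The extremal entrance laws are the multiples of $\p_{-\infty,t}(\A,\cdot)$, $\A\ge-\C$.
\item The only entrance law that consists of probability measures is $\mu_t=\eps_{-(\C-t)^2}$.
\end{enumerate}
\end{corollary}

The kernels of \cite{Br22} agree with ours on $E_s$ and send all mass into $E_t$. Their entrance laws on open intervals are therefore covered by these statements.

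\subsection{Two lemmas on convergence}
In this subsection $\D$ is finite and $-\infty\le\tau<T$. For $s$ near $\tau$ we use the coordinate
$$\xi_s(x)=\begin{cases}x,&\tau>-\infty,\\ -(x+s^2)/(2s),&\tau=-\infty,\ s<0.\end{cases}$$
It is important that $\xi_s$ does not depend on the terminal pair.

\begin{lemma}\label{L:weak}
\begin{enumerate}[(i)]
\item Let $s_n\downarrow\tau$, $x_n\in F_{s_n}$ and $t\in(\tau,T)$. The laws $\p_{s_n,t}(x_n,\cdot)$ converge weakly to a probability measure if and only if $\xi_{s_n}(x_n)$ has a finite limit $\xi$. In that case $\xi\in F_\tau$, the initial pairs $(\A_n,\B_n)$ of $(s_n,x_n)$ converge to the initial pair $(\A,\B)$ of $(\tau,\xi)$, and the limit law is $\p_{\tau,t}(\xi,\cdot)$.
\item For $\xi\in F_\tau$, the law of $\xi_s$ under $\p_{\tau,s}(\xi,\cdot)$ tends to $\eps_\xi$ as $s\downarrow\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $\xi_n=\xi_{s_n}(x_n)$, and suppose first that $\xi_n\to\xi$. Convergence of the initial pairs is clear for finite $\tau$. For $\tau=-\infty$, we have $\A_n=-s_n-\sqrt{s_n^2+2s_n\xi_n}\to\xi$ and $\B_n\to\infty$. The inequalities in \eqref{F} pass to the limit, after division by the positive number $(\B_n+\C,\B_n+\D)_k$ if $\B_n\to\infty$. So $\xi\in F_\tau$, and Remark \ref{R:cont} gives weak convergence.

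Conversely, let $Y_n$ have law $\p_{s_n,t}(x_n,\cdot)$ and converge in distribution. Each factor $((\C-s+j)^2+x)/(2T-2s+j)$ in \eqref{mart} is an affine function of $\xi_s(x)$. As $s\downarrow\tau$, its coefficients converge, and its slope has a positive limit. Therefore
$$\E Y_n=\lambda_n\xi_n+\kappa_n,\qquad \E Y_n^2=O(1+\xi_n^2),$$
where $\lambda_n\to\lambda>0$ and $\kappa_n$ converges. Suppose that $|\xi_n|\to\infty$ along a subsequence. Then $Y_n/\xi_n$ is bounded in $L^2$ and tends to $0$ in probability, while its mean tends to $\lambda$. This is impossible. So $(\xi_n)$ is bounded, and $(Y_n)$ is bounded in $L^2$. Hence $\E Y_n$ converges, and so does $\xi_n$.

(ii) For finite $\tau$, use \eqref{mart} with $n=1,2$. For $\tau=-\infty$, by \eqref{L} and \eqref{norm}, the law $\p_{-\infty,s}(\xi,\cdot)$ has mean $(\xi+\C)(2T-2s)-(\C-s)^2$ and variance $(\xi+\C)(\xi+\D)(2T-2s)$. So the mean of $\xi_s$ tends to $\xi$ and its variance tends to $0$.
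\end{proof}

Weak convergence is not enough for our purpose, because a $\sigma$-finite measure need not integrate any positive continuous function. Convergence in total variation can fail, because the atoms move with the starting point. It does hold along trajectories.

Let $D_t=\{-(\C-t+k)^2,-(\D-t+k)^2:k\in\ZZ_+\}$ if $\C,\D$ are real, and $D_t=\emptyset$ otherwise. Let $A_t(\A)=\{-(\A+t+k)^2:k\in\ZZ_+,\ \A+t+k<0\}$ if $\A$ is real, and $A_t(\A)=\emptyset$ otherwise. For finite $s$, the parameters in \eqref{p} are degenerate exactly when $x\in D_s$. By Proposition \ref{P:nu}, $\p_{s,t}(x,\cdot)$ is carried by
$$C_{s,t}(x)=\begin{cases}D_t,&x\in D_s,\\(0,\infty)\cup D_t\cup A_t(\A),&x\notin D_s.\end{cases}$$

\begin{lemma}\label{L:TV}
Let $s_n$ decrease strictly to $\tau$, and let $x_n\in F_{s_n}$. Suppose that $\xi_{s_n}(x_n)\to\xi\in\RR$ and that $x_n\in C_{s_{n+1},s_n}(x_{n+1})$ for all $n$. Then $\p_{s_n,t}(x_n,\cdot)\to\p_{\tau,t}(\xi,\cdot)$ in total variation for every $t\in(\tau,T)$.
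\end{lemma}
\begin{proof}
By \eqref{CK1}, convergence in total variation at one time implies it at all later times. So we may assume that $t\notin\C+\ZZ$. With the notation of Lemma \ref{L:weak}, $\Lambda=D_t\cup A_t(\A)$ is then a subset of $(-\infty,0)$ with no accumulation point in $\RR$. We claim that $\p_{s_n,t}(x_n,\cdot)$ is carried by $(0,\infty)\cup\Lambda$ for large $n$.

If $x_{n+1}\in D_{s_{n+1}}$, then $x_n\in D_{s_n}$. So either $x_n\in D_{s_n}$ for all $n$, and the claim holds, or $x_n\notin D_{s_n}$ for all large $n$. Assume the latter. If $\tau$ is finite and $\xi\ge0$, then $\mathrm{Re}\,\A_n+t\to t-\tau>0$, so $A_t(\A_n)$ is eventually empty. In all other cases $x_n<0$ for large $n$, which forces $x_n\in A_{s_n}(\A_{n+1})$. By \eqref{ab}, this means that $\A_n-\A_{n+1}\in\ZZ_+$. Since $\A_n\to\A$, we get $\A_n=\A$ for large $n$. The claim follows.

The limit law is also carried by $(0,\infty)\cup\Lambda$, by Proposition \ref{P:nu}. Weak convergence now implies convergence of the mass at each point of $\Lambda$. The densities on $(0,\infty)$ converge pointwise by Remark \ref{R:cont}. Scheff\'e's lemma completes the proof.
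\end{proof}

\subsection{Proof of Theorem \ref{T:entrance} for finite $\D$}
By Theorem \ref{T:CK}, every mixture \eqref{rep} satisfies \eqref{CK2}. Conversely, let $(\mu_t)$ be an entrance law. Its total mass does not depend on $t$, and we may assume that it is not zero. Fix $u\in(\tau,\tau')$ and a bounded Borel function $\varphi>0$ with $\int\varphi\,\dd\mu_u=1$. For $\tau\le s<u$, put
$$h_s(x)=\int\varphi(z)\,\p_{s,u}(x,\dd z).$$
These functions are positive and uniformly bounded, and $h_s(x)=\int h_t(y)\,\p_{s,t}(x,\dd y)$ for $s<t<u$.

\emph{Uniqueness.} Suppose that \eqref{rep} holds for $\tau<t<u$. Then $\int h_\tau\dd m=\int h_t\,\dd\mu_t=1$, so $m$ is $\sigma$-finite. Let $f$ be bounded and continuous. By Lemma \ref{L:weak}(ii),
$$\int\big(f(\xi_s(x))-f(\xi)\big)h_s(x)\,\p_{\tau,s}(\xi,\dd x)\to0\quad\text{as }s\downarrow\tau.$$
This integral is bounded in absolute value by $2\|f\|_\infty h_\tau(\xi)$. Dominated convergence gives
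\begin{equation}\label{inverse}
\int f(\xi)h_\tau(\xi)\,m(\dd\xi)=\lim_{s\downarrow\tau}\int f(\xi_s(x))h_s(x)\,\mu_s(\dd x),
\end{equation}
which determines $m$.

\emph{Existence.} By Kolmogorov's theorem, there is a process $(X_t)_{\tau<t\le u}$ such that $(X_{t_1},\dots,X_{t_k},X_u)$, for $t_1<\dots<t_k<u$, has the probability law
$$\mu_{t_1}(\dd x_1)\,\p_{t_1,t_2}(x_1,\dd x_2)\cdots\p_{t_k,u}(x_k,\dd z)\,\varphi(z).$$
Let $s_n<u$ decrease strictly to $\tau$, and let $\mathcal G_n=\sigma(X_{s_k}:k\ge n)$. Fix $t\in(\tau,u)$. By \eqref{bayes}, for large $n$ the conditional law of $X_t$ given $\mathcal G_n$ and $X_u$ is $\q_{s_n,t,u}(X_{s_n},X_u;\cdot)$.

We apply the backward martingale convergence theorem to a countable convergence-determining family of functions. It shows that, almost surely, these conditional laws converge weakly to a probability measure. In view of (F), we can use Lemma \ref{L:weak}(i) on each trajectory, with the terminal pair $(u-\sqrt{-X_u},u+\sqrt{-X_u})$. Hence the finite limit
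\begin{equation}\label{Xi}
\Xi=\lim_{n\to\infty}\xi_{s_n}(X_{s_n})
\end{equation}
exists almost surely.

Now return to the terminal pair $(\C,\D)$. By Lemma \ref{L:weak}(i), $\Xi\in F_\tau$. Almost surely $X_{s_n}\in C_{s_{n+1},s_n}(X_{s_{n+1}})$ for all $n$, so Lemma \ref{L:TV} applies. For every $t\in(\tau,u)$ and every bounded Borel function $g$, it gives
$$\E[g(X_t)\,|\,\mathcal G_n]=\frac{\int g(y)h_t(y)\,\p_{s_n,t}(X_{s_n},\dd y)}{\int h_t(y)\,\p_{s_n,t}(X_{s_n},\dd y)}\longrightarrow\frac{\int g(y)h_t(y)\,\p_{\tau,t}(\Xi,\dd y)}{h_\tau(\Xi)}.$$
Put $m(\dd\xi)=P(\Xi\in\dd\xi)/h_\tau(\xi)$ and take expectations:
$$\int gh_t\,\dd\mu_t=\int m(\dd\xi)\int g(y)h_t(y)\,\p_{\tau,t}(\xi,\dd y).$$
Since $h_t>0$, this is \eqref{rep} for $t<u$. By the uniqueness just proved, $m$ does not depend on $u$. So \eqref{rep} holds on $(\tau,\tau')$. \qed

\subsection{Proof of Theorem \ref{T:entrance} for $\D=\infty$}
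We reduce this case to the previous one by a Doob transform. (For laws with densities, transforms by such Gamma factors appear in \cite{BKWW,KW}.) In this subsection, $\p^\infty$ and $F^\infty$ refer to the terminal pair $(\C,\infty)$, while $\p$, $F$ and $T$ refer to an auxiliary pair $(\C,\D)$ with $\C+1\le\D<\infty$.

Let $\ell_s=-(\C-s)^2$ and $\ell_{-\infty}=-\C$. For finite $s<T$ we have $\D-s>|\C-s|$. It follows that $(\A+\D,\B+\D)_n>0$ whenever $x\ge\ell_s$, and this also holds for $s=-\infty$. Hence
\begin{equation}\label{Finf}
F_s^\infty=F_s\cap[\ell_s,\infty),\qquad-\infty\le s<T.
\end{equation}
The following functions are positive and continuous on $[\ell_s,\infty)$:
$$H_s(x)=\frac{\Gamma(\D-s\pm\sqrt{-x})}{\Gamma(\C+\D-2s)},\qquad H_{-\infty}(x)=\Gamma(x+\D).$$

\begin{lemma}\label{L:Doob}
For $-\infty\le s<t<T$ and $x\in F_s^\infty$, the law $\p_{s,t}(x,\cdot)$ is carried by $F_t^\infty$, and
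\begin{equation}\label{Doob}
H_s(x)\,\p_{s,t}(x,\dd y)=\p^\infty_{s,t}(x,\dd y)\,H_t(y).
\end{equation}
\end{lemma}
\begin{proof}
For $s=-\infty$ and $x>-\C$, both sides are given by \eqref{nu}, and we only compare the factors that contain $\delta$. For $s=-\infty$ and $x=-\C$, both sides equal $\Gamma(\D-\C)\eps_{\ell_t}$.

Let $s$ be finite. Denote the parameters in \eqref{p} by $\alpha,\beta,\gamma,\delta$ and the measure by $\nu_\delta$. By \eqref{shift},
$$\LL[(\gamma^2+y)p(y)^2]=\frac{(x-\ell_s)(\gamma+\delta)}{S}\,\LL_{\alpha,\beta,\gamma+1,\delta}[p^2]\ge0$$
for real polynomials $p$. Indeed, if $x>\ell_s$, then $(\A+\C+1,\B+\C+1)_n\ge0$ and $(\A+\D,\B+\D)_n>0$, so the shifted parameters are admissible. By Lemma \ref{L:mom}(ii), $\nu_\delta$ is carried by $[\ell_t,\infty)$, hence by $F_t^\infty$.

On this set, the function \eqref{R} is $R_\delta(y)=H_t(y)/H_s(x)$. Formula \eqref{shift} for $\delta$, together with uniqueness in Proposition \ref{P:nu}, gives
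$$\nu_{\delta+n}(\dd y)=\frac{(S)_n\,\phi_n(y;\delta)}{(\alpha+\delta,\beta+\delta,\gamma+\delta)_n}\,\nu_\delta(\dd y)=\frac{R_{\delta+n}(y)}{R_\delta(y)}\,\nu_\delta(\dd y).$$
As $n\to\infty$, $\nu_{\delta+n}\to\nu_\infty$ weakly and $R_{\delta+n}\to1$ locally uniformly. So $\nu_\delta=R_\delta\nu_\infty$, which is \eqref{Doob}.
\end{proof}

Lemma \ref{L:Doob} with large $\D$, and Theorem \ref{T:CK}, show that each family $\p^\infty_{\tau,t}(\xi,\cdot)$ satisfies \eqref{CK2}, even if $\tau=-\infty$. So does every mixture.

Conversely, let $(\mu_t)$ be an entrance law for $\p^\infty$. It suffices to prove existence and uniqueness for finite $\tau'$, since uniqueness then lets us increase $\tau'$ to $\infty$. Choose $\D$ so large that $T\ge\tau'$. By \eqref{Doob}, $(H_t\mu_t)$ is an entrance law for $\p$. So it has a unique representing measure $m'$ on $F_\tau$.

The measure $H_s\mu_s$ is carried by $[\ell_s,\infty)$, the function $\xi_s$ is increasing, and $\xi_s(\ell_s)\to\ell_\tau$. By \eqref{inverse} and \eqref{Finf}, $m'$ is therefore carried by $F^\infty_\tau$. By \eqref{Doob}, a measure $m$ on $F_\tau^\infty$ represents $(\mu_t)$ if and only if $H_\tau m$ represents $(H_t\mu_t)$. Thus $m=m'/H_\tau$ is the unique solution, and it is $\sigma$-finite. \qed

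\begin{proof}[Proof of Corollary \ref{C:line}]
Let $(\mu_t)$ be given by \eqref{rep}, and put $I_n=\int\Gamma(\A+\C+n)\,m(\dd\A)$. For $t=\C+n/2$, formula \eqref{mass} shows that $\p^\infty_{-\infty,t}(\A,\cdot)$ has mass $\Gamma(\A+\C+n)/\Gamma(n)$ at $\ell_t$. This is also true for $\A=-\C$. So $\sigma$-finiteness forces $I_n<\infty$. Conversely, \eqref{Doob} with $\D=\C+n$ gives $\int H_t\,\dd\mu_t=I_n$ for $t<\C+n/2$. So if all $I_n$ are finite, then every $\mu_t$ is locally finite. This proves (i).

Part (ii) follows from the uniqueness of $m$. For $\A>-\C$, Stirling's formula shows that \eqref{CKlaw} is asymptotic to $y^{\A+\C-1}/\Gamma(\A+\C)$ as $y\to\infty$, so the total mass is infinite. Hence $\mu_t$ is finite only if $m$ is carried by $\{-\C\}$, which proves (iii).
\end{proof}

\section{Characterization by the two-sided conditional laws}\label{S:G}
For a process $(X_t)$, let $\mathcal F_{s,u}=\sigma(X_r:r\le s\text{ or }r\ge u)$. In \cite[Theorem 5.1]{Br22}, the three-parameter processes on a half-line are characterized by their mean and covariance and by two conditional moments given $\mathcal F_{s,u}$. Here we prescribe the whole conditional law, but we assume no integrability and allow any open time interval.

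\begin{theorem}\label{T:G}
Let $-\infty\le\tau<T\le\infty$, and let $(X_t)_{\tau<t<T}$ be a real process. The following are equivalent.
\begin{enumerate}[(i)]
\item For all $\tau<s<t<u<T$, the law $\q_{s,t,u}(X_s,X_u;\cdot)$ is almost surely defined and is the conditional law of $X_t$ given $\mathcal F_{s,u}$.
\item Either $(\tau,T)\ne\RR$, and the law of $(X_t)$ is a mixture of laws of Wilson processes with $\A+\B=-2\tau$ and $\C+\D=2T$; or $(\tau,T)=\RR$, and there is a random variable $Z$ such that $X_t=-(Z-t)^2$ almost surely for each $t$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{T:G}(ii)$\Rightarrow$(i)}
By \eqref{bayes}, every Markov process with transition probabilities \eqref{p} satisfies (i). This includes the deterministic process $-(\C-t)^2$, for which we take $\D=\infty$. Since $\q$ does not depend on the parameters of the process, (i) is preserved by mixing. \qed

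\subsection{Proof of Theorem \ref{T:G}(i)$\Rightarrow$(ii)}
Both conditions are invariant under time reversal, by \eqref{bayes} and (B). So we may assume that either $\tau$ is finite or $(\tau,T)=\RR$.

Let $s_n\downarrow\tau$. We use backward martingale convergence along $\mathcal F_{s_n,u}$, and Lemma \ref{L:weak}(i) with reading (F). As before, the limit $\Xi$ in \eqref{Xi} exists. Moreover, for all $t<u$,
\begin{equation}\label{back}
P\big(X_t\in\cdot\,\big|\,\Xi,\ (X_r)_{r\ge u}\big)=\q_{\tau,t,u}(\Xi,X_u;\cdot).
\end{equation}
Let $(\A,\B)$ be the random initial pair of $(\tau,\Xi)$. By (B), the right side of \eqref{back} is $\p_{-u,-t}(X_u,\cdot)$ for the terminal pair $(\A,\B)$.

Suppose that $\tau$ is finite, so that this pair is finite. Let $u=u_n\uparrow T$ in \eqref{back}. The conditional laws again converge almost surely, and we apply Lemma \ref{L:weak}(i) in reversed time. It shows that the pairs $(u_n-\sqrt{-X_{u_n}},u_n+\sqrt{-X_{u_n}})$ converge to a random pair $(\C,\D)$ with $\C+\D=2T$. It also shows that, given $\A,\B,\C,\D$, the variable $X_t$ has law $\nu(\cdot\,|\A+t,\B+t,\C-t,\D-t)$. The pair $(\C,\D)$ is a function of $(X_r)_{r\ge u}$ for every $u$, so \eqref{back} still gives the backward transition probabilities under this conditioning. By \eqref{bayes}, the conditional finite-dimensional distributions are those of the Wilson process.

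Suppose that $(\tau,T)=\RR$. By \eqref{back}, for almost every $\A$, the laws of $X_1,X_2,\dots$ given $\Xi=\A$ satisfy \eqref{CK2} at the times $-1,-2,\dots$, for the terminal pair $(\A,\infty)$. Applying the transition probabilities, we extend them to an entrance law on $\RR$ that consists of probability measures. By Corollary \ref{C:line}(iii), $X_n=-(\Xi+n)^2$ almost surely for all $n$. Then \eqref{back} with $u=n>t$ gives $X_t=-(\Xi+t)^2$. So (ii) holds with $Z=-\Xi$. \qed

\end{document}
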